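\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Std}{\operatorname{Std}}
\newcommand{\GZ}{\operatorname{GZ}_n}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}_p}
\newcommand{\A}{RS_n}
\newcommand{\AQ}{\Q S_n}
\newcommand{\AF}{\F S_n}
\newcommand{\Aup}{RS_n^{\,\rhd\lambda}}
\newcommand{\Cd}{C(\lambda)^{\circledast}}

\begin{document}

\title{Matrix coefficients and simple modules for $S_n$ in characteristic $p$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ryom-Hansen's Theorem that the simple modules for $\AF$ are generated by the reductions modulo $p$ of rescaled Jucys-Murphy idempotents. We show that the rescaled idempotent is a matrix coefficient of the integral Specht module, and read off from this both the Theorem and the value of the scalar.
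\end{abstract}

\section{Introduction.}
This note is about a Theorem of S. Ryom-Hansen, [RH], that links the modular representation theory of the symmetric group $S_n$ to the idempotents underlying Young's seminormal form. These idempotents have rational coefficients, and as a rule they cannot be reduced modulo $p$. The Theorem says that, once denominators are cleared, some of them generate the simple modules in characteristic $p$.

\medskip
Let $\lambda$ be a partition of $n$ and let $C(\lambda)$ be Murphy's integral Specht module. Its invariant bilinear form defines a homomorphism $c_\lambda$ into the dual module $\Cd$. For $p$-restricted $\lambda$, the image of $c_\lambda$ modulo $p$ is the simple module $D(\lambda)$. Guided by the analogy with Weyl modules for algebraic groups, Ryom-Hansen proves that $C(\lambda)$ is induced from the subalgebra generated by the Jucys-Murphy elements, and he views $\Cd$ as a left ideal of the group algebra. His main result, Theorem 5 of [RH], is that $c_\lambda$ then corresponds under Frobenius reciprocity to $1\mapsto a_\lambda E_\lambda$, and that
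$$ D(\lambda)\cong \AF\,\overline{a_\lambda E_\lambda}. $$
Here $E_\lambda$ is the Jucys-Murphy idempotent of the row reading tableau and $a_\lambda$ is a rational number, which is left undetermined.

\medskip
The proof in [RH] goes through Young symmetrizers. It relies on Murphy's formulas relating them to the $E_t$, on an integrality result of James derived from the Garnir relations, and on Murphy's description of the dual Specht module. It ends with a calculation in Young's seminormal form. A second route is suggested by a comment of A. Mathas recorded in [RH]: on page 41 of [J], James gives a product of three symmetrizers that generates $D(\lambda)$. One then needs James's theory of Specht modules, and a proof that this product is proportional to $E_\lambda$. In [RH] the proportionality comes from the calculation just mentioned. A formula of the same kind for Hermitian Young operators is proved by induction on $n$ in [AW, Theorem 4].

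\medskip
Our proof needs neither column antisymmetrizers nor the seminormal form. Let $v$ be the canonical generator of $C(\lambda)$ and consider its matrix coefficient
$$ m=\sum_{\sigma\in S_n}(v,\sigma v)\,\sigma . $$
This element is integral by construction. Since the $\sigma v$ span $C(\lambda)$, it generates modulo $p$ a copy of $D(\lambda)$. Since $E_\lambda v=v$, it is fixed by $E_\lambda$ on both sides, and hence it is a multiple of $E_\lambda$. Apart from a short verification of $E_\lambda v=v$, that is the whole argument. The coefficient of $1$ in $m$ then shows that $a_\lambda$ is $\prod_i\lambda_i!$ times the product of the hook lengths.

\medskip
The ingredients are classical. Writing a primitive idempotent as a matrix coefficient goes back to Schur's orthogonality relations, see [Se, \S 2.7], and the eigenvector property of $v$ is due to Murphy. The value of $a_\lambda$ can also be extracted from Murphy's seminormal formulas, as collected in [FLT, Section 2]. Our contribution is the observation that the matrix coefficient of a generator of the lattice $C(\lambda)$ gives both halves of the Theorem at once.

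\medskip
The note is arranged as follows. Section 2 introduces the objects that occur in the Theorem. In section 3 we prove that $v$ is an eigenvector and that $C(\lambda)$ is induced, and in section 4 we prove the main Theorem. In section 5 we check that our copy of $\Cd$ in the group algebra is the one used in [RH]. No result of [RH] is assumed.

\section{Notation and two classical results.}
Fix a prime $p$ and a partition $\lambda$ of $n$. The ring $R$ is either $\Z$ or its localization at $(p)$, the latter being the choice of [RH]. Modules are left modules, and a bar denotes reduction modulo $p$. We write $\coeff_\sigma(b)$ for the coefficient of $\sigma\in S_n$ in $b\in\AQ$, and $\ast$ for the antiautomorphism of $\AQ$ given by $\sigma\mapsto\sigma^{-1}$.

\medskip
Permutations act from the right on the entries of tableaux. Let $t^\lambda$ be the $\lambda$-tableau in which $1,\ldots,n$ are entered row by row, and let $S_\lambda$ be its row stabilizer. For $t$ in the set $\Std(\lambda)$ of standard $\lambda$-tableaux, $d(t)$ is the permutation with $t^\lambda d(t)=t$. We put
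$$ x_\lambda:=\sum_{\sigma\in S_\lambda}\sigma,\qquad \gamma_\lambda:=|S_\lambda|=\prod_i\lambda_i!,\qquad h_\lambda:=\frac{n!}{|\Std(\lambda)|}. $$
By the hook formula, $h_\lambda$ is the product of the hook lengths of $\lambda$.

\medskip
The first result that we quote is Murphy's construction of the Specht modules, see [Mu95] or [Ma, Chapter 3]. Let $\Aup$ be the two-sided ideal of $\A$ generated by the $x_\mu$ for which $\mu$ strictly dominates $\lambda$, and set
$$ v:=x_\lambda+\Aup,\qquad C(\lambda):=\A\,v\subseteq \A/\Aup . $$
Then $C(\lambda)$ is free over $R$ with basis $\{d(t)^{-1}v\mid t\in\Std(\lambda)\}$. It carries a symmetric $S_n$-invariant bilinear form $(\cdot,\cdot)$, determined by
\begin{equation}\label{form}
x_\lambda u=(v,u)\,v\qquad\mbox{for } u\in C(\lambda).
\end{equation}
In particular $(v,v)=\gamma_\lambda$. The module $D(\lambda):=\overline{C(\lambda)}/\rad(\cdot,\cdot)$ is simple if $\lambda$ is $p$-restricted, that is if $\lambda_i-\lambda_{i+1}<p$ for all $i$, and it is zero otherwise.

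\medskip
The dual $\Cd:=\Hom_R(C(\lambda),R)$ is an $\A$-module via $(\sigma f)(u)=f(\sigma^{-1}u)$, and the form gives the homomorphism
$$ c_\lambda:C(\lambda)\rightarrow\Cd,\qquad u\mapsto(u,\cdot\,). $$
The kernel of $\overline{c_\lambda}$ is the radical of the reduced form, so its image is $D(\lambda)$.

\medskip
The second result concerns the Jucys-Murphy elements $L_k:=\sum_{q<k}(q,k)$, which commute with each other. Set $r_\lambda(k):=j-i$ when $k$ occupies the node $[i,j]$ of $t^\lambda$. Then
\begin{equation}\label{E}
E_\lambda:=\prod_{k=1}^n\ \prod_{\substack{-n<c<n\\ c\neq r_\lambda(k)}}\frac{L_k-c}{r_\lambda(k)-c}
\end{equation}
is a primitive idempotent of $\AQ$, see [Ju], [Mu81] and [Mu92]. As $\AQ$ is split semisimple, this means that $\AQ E_\lambda$ is absolutely irreducible and that $E_\lambda\,\AQ\,E_\lambda=\Q E_\lambda$. We also have $E_\lambda^\ast=E_\lambda$, because $L_k^\ast=L_k$.

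\section{The Specht module as an induced module.}
We begin with the only combinatorial step in the proof of the main Theorem. It is a special case of Murphy's triangularity result for the $L_k$, see [Ma, Chapter 3], and it can be checked directly.

\begin{lemma}\label{eigen}
We have $L_kv=r_\lambda(k)v$ for all $k$. Consequently $E_\lambda v=v$.
\end{lemma}
\begin{proof}
Let $k$ occupy the node $[i,j]$ of $t^\lambda$. The numbers less than $k$ are the $j-1$ entries to its left and the entries of the $i-1$ rows above it. The former give transpositions in $S_\lambda$, which fix $v$. It therefore suffices to show that $\sum_{q\in B}(q,k)\,v=-v$ for each row $B$ above $k$.

Move $k$ from its own row to $B$, and let $H$ be the group of permutations that preserve each of the new rows. Since a node has moved upwards, the new row lengths, in decreasing order, form a partition $\mu\rhd\lambda$. The sum $x_H$ of the elements of $H$ is conjugate to $x_\mu$, and so $x_Hv=0$. The stabilizer $K$ of $k$ in $H$ lies in $S_\lambda$, and its other cosets in $H$ are the $(q,k)K$ for $q\in B$. Hence
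$$ 0=x_Hv=|K|\Big(1+\sum_{q\in B}(q,k)\Big)v, $$
and we may cancel $|K|$ since $C(\lambda)$ is free. This proves the first statement, which shows that every factor of (\ref{E}) fixes $v$.
\end{proof}

By the Lemma, $b\mapsto bv$ maps the irreducible module $\AQ E_\lambda$ onto $C(\lambda)\otimes_R\Q$. It is therefore an isomorphism
\begin{equation}\label{rational}
\AQ E_\lambda\cong C(\lambda)\otimes_R\Q .
\end{equation}

\medskip
Let $\GZ$ be the $R$-subalgebra of $\A$ generated by the $L_k$, let $I_\lambda$ be its ideal generated by the $L_k-r_\lambda(k)$, and put $1_\lambda:=\GZ/I_\lambda$. As in [RH], we define $\Ind(\lambda)$ to be the quotient of
$$ \A\otimes_{\GZ}1_\lambda=\A/\A I_\lambda $$
by its $R$-torsion submodule. For an $\A$-module $M$ that is free over $R$, Frobenius reciprocity is the bijection $\Hom_{\A}(\Ind(\lambda),M)\cong\Hom_{\GZ}(1_\lambda,M)$ that sends $\varphi$ to $1\mapsto\varphi(1\otimes1)$. The following is Theorem 3 of [RH].

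\begin{Thm}\label{induced}
There is an isomorphism $\Ind(\lambda)\cong C(\lambda)$ taking $1\otimes1$ to $v$.
\end{Thm}
\begin{proof}
By Lemma \ref{eigen}, $b\mapsto bv$ induces a surjection $\A/\A I_\lambda\rightarrow C(\lambda)$, and it kills the torsion since $C(\lambda)$ is free. Conversely, suppose that $bv=0$. Then $bE_\lambda=0$ by (\ref{rational}), so $b=b(1-E_\lambda)$. Each factor of (\ref{E}) is congruent to $1$ modulo $\Q I_\lambda$, so $1-E_\lambda\in\Q I_\lambda$. Thus a nonzero integer multiple of $b$ lies in $\A I_\lambda$, and the class of $b$ is torsion.
\end{proof}

\section{The simple modules.}
We embed $\Cd$ in the group algebra by taking matrix coefficients against $v$. Define
$$ \theta:\Cd\rightarrow\A,\qquad \theta(f):=\sum_{\sigma\in S_n}f(\sigma v)\,\sigma . $$

\begin{lemma}\label{embedding}
The map $\theta$ is a homomorphism of $\A$-modules, and both $\theta$ and $\overline{\theta}$ are injective.
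\end{lemma}
\begin{proof}
For $\tau\in S_n$ we have $\theta(\tau f)=\sum_\sigma f(\tau^{-1}\sigma v)\sigma=\tau\theta(f)$. The $\sigma v$ span $C(\lambda)$, so $\theta(f)=0$ forces $f=0$, and $\theta(f)\in p\A$ forces $f\in p\,\Cd$.
\end{proof}

From now on we identify $\Cd$ with a left ideal of $\A$ by means of $\theta$, and $\Ind(\lambda)$ with $C(\lambda)$ by means of Theorem \ref{induced}. Parts $a)$ and $b)$ below are Theorem 5 of [RH], with the scalar made explicit. Part $c)$ is the normalization used in the introduction of that paper.

\begin{Thm}\label{main}
Set $a_\lambda:=\gamma_\lambda h_\lambda$.
\newline
a) The element $a_\lambda E_\lambda$ lies in $\A$, and Frobenius reciprocity takes $c_\lambda$ to the map $1\mapsto a_\lambda E_\lambda$.
\newline
b) We have $D(\lambda)\cong\AF\,\overline{a_\lambda E_\lambda}$.
\newline
c) If $\lambda$ is $p$-restricted, then b) also holds with $a_\lambda$ replaced by the least common multiple $\ell_\lambda$ of the denominators of the coefficients of $E_\lambda$.
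\end{Thm}
\begin{proof}
Frobenius reciprocity takes $c_\lambda$ to $1\mapsto m$, where
$$ m:=\theta(c_\lambda(v))=\sum_{\sigma\in S_n}(v,\sigma v)\,\sigma\in\A . $$
The map $\theta c_\lambda$ extends to a homomorphism of $\AQ$-modules, so $E_\lambda v=v$ gives $E_\lambda m=m$. Since $(v,\sigma^{-1}v)=(v,\sigma v)$ we have $m^\ast=m$, and applying $\ast$ we get $mE_\lambda=m$ as well. Hence
$$ m=E_\lambda mE_\lambda\in\Q E_\lambda . $$
To find the scalar we compare the coefficients of $1$. For $m$ it is $(v,v)=\gamma_\lambda$. Right multiplication by $E_\lambda$ on $\AQ$ has trace $n!\coeff_1(E_\lambda)$, and by (\ref{rational}) it is a projection of rank $|\Std(\lambda)|$. So $\coeff_1(E_\lambda)=1/h_\lambda$ and $m=a_\lambda E_\lambda$, which proves $a)$.

\medskip
The module $D(\lambda)$ is the image of $\overline{c_\lambda}$, so it is generated by $\overline{c_\lambda(v)}$. The injective map $\overline{\theta}$ carries it onto $\AF\,\overline{m}$, which proves $b)$.

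\medskip
Finally, $a)$ for $R=\Z$ shows that $a_\lambda=N\ell_\lambda$ for an integer $N$. If $\lambda$ is $p$-restricted, then $N\,\overline{\ell_\lambda E_\lambda}\neq0$ by $b)$. Thus $N$ is invertible in $\F$, and $c)$ follows.
\end{proof}

\section{Comparison with Young symmetrizers.}
Let $Q_\lambda$ be the column stabilizer of $t^\lambda$ and put $y:=\sum_{\kappa\in Q_\lambda}\operatorname{sgn}(\kappa)\kappa$. In [RH], the module $\Cd$ is identified with the left ideal $\A z'_\lambda$, where $z'_\lambda$ is a permutation times $yx_\lambda$. This is done by quoting Theorem 5.3 of [Mu95]. We now show that $\theta$ is such an identification, and that any other one changes $a_\lambda$ only by a unit. So Theorem \ref{main} holds exactly as it is formulated in [RH]. The argument is the usual triangularity of standard polytabloids, compare [J, Section 8].

\begin{lemma}\label{comparison}
The image of $\theta$ is $\A\,yx_\lambda$, and every isomorphism $\Cd\cong\A\,yx_\lambda$ is $\theta$ times a unit of $R$. Moreover, $a_\lambda E_\lambda=x_\lambda yx_\lambda$.
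\end{lemma}
\begin{proof}
Let $\mu\rhd\lambda$. Every $\mu$-tableau has two entries in one row that share a column of $t^\lambda$, since otherwise its first $i$ rows would hold at most $\lambda_1+\ldots+\lambda_i$ entries for each $i$. Their transposition negates $y$ and fixes the sum of the row stabilizer of that tableau. Hence $y\,\sigma x_\mu\sigma^{-1}=0$ for all $\sigma$, and so $y\Aup=0$. We may therefore define $f\in\Cd$ by $f(b+\Aup):=\coeff_1(yb)$. As $\coeff_1$ is a $\ast$-invariant trace, we have
$$ f(\sigma v)=\coeff_1(y\sigma x_\lambda)=\coeff_\sigma(yx_\lambda), $$
that is $\theta(f)=yx_\lambda$. Also $f(v)=1$, because $Q_\lambda\cap S_\lambda=1$.

\medskip
For $s,t\in\Std(\lambda)$, the value of $d(s)^{-1}f$ on $d(t)^{-1}v$ is the coefficient of $d(s)d(t)^{-1}$ in $yx_\lambda$. It is $1$ when $s=t$. If it is nonzero, then $\kappa d(s)=\rho d(t)$ for some $\kappa\in Q_\lambda$ and $\rho\in S_\lambda$. The tableau $t^\lambda\kappa d(s)$ then has the same column sets as $s$ and the same row sets as $t$. Since the columns of $s$ increase, for all $i$ and $k$ the first $i$ rows of $t$ contain no more entries $\leq k$ than the first $i$ rows of $s$. In other words, $t\unlhd s$ in the dominance order on tableaux. The matrix of values is thus unitriangular, and the $d(s)^{-1}f$ form a basis of $\Cd$. So $f$ generates $\Cd$, and the image of $\theta$ is $\A\,yx_\lambda$.

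\medskip
By (\ref{rational}) and Schur's Lemma, an automorphism of $\Cd$ is a rational scalar. It preserves a lattice, as does its inverse, so it is a unit of $R$. Lastly, (\ref{form}) gives $(x_\lambda f)(u)=f(x_\lambda u)=(v,u)$. Hence $c_\lambda(v)=x_\lambda f$, and applying $\theta$ we get $a_\lambda E_\lambda=x_\lambda yx_\lambda$.
\end{proof}

\noindent
{\bf Remark}. The element $x_\lambda yx_\lambda$ is James's generator. Its relation to $E_\lambda$ is here a consequence of Theorem \ref{main} rather than a step in its proof.

\medskip
\noindent
{\bf Remark}. At the end of [RH] it is conjectured that every nonzero coefficient of $h_\lambda E_\lambda$ is the reciprocal of an integer. The formula $h_\lambda E_\lambda=x_\lambda yx_\lambda/\gamma_\lambda$ shows that this fails for $\lambda=(8,8,8)$. The double coset $S_\lambda wS_\lambda$ is determined by the matrix $M$ whose entry $M_{ij}$ counts the entries of row $i$ of $t^\lambda$ that $w$ sends to row $j$. The coefficient of $w$ in $x_\lambda\kappa x_\lambda$ is $\prod M_{ij}!$ if $\kappa$ lies in this double coset, and zero otherwise. Summing over $\kappa\in Q_\lambda\cong(S_3)^8$, we see that $\coeff_w(x_\lambda yx_\lambda)$ is $\prod M_{ij}!$ times the coefficient of $\prod X_{ij}^{M_{ij}}$ in $\det(X_{ij})^8$. Take
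$$ M=\begin{pmatrix}4&3&1\\1&4&3\\3&1&4\end{pmatrix}. $$
This is a sum of permutation matrices in exactly two ways. Either the three even permutations occur with multiplicities $4,3,1$, or they occur with multiplicities $3,2,0$ and each transposition occurs once. Hence
$$ \coeff_w(h_\lambda E_\lambda)=\frac{(4!\,3!)^3}{(8!)^3}\left(\frac{8!}{4!\,3!}-\frac{8!}{3!\,2!}\right)=-\frac{11}{78400}. $$

\end{document}
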